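\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{Nikiforov's eigenvalue inequality,\\ two color classes at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu(M)$ denote the largest eigenvalue of a Hermitian matrix $M$.
Nikiforov proved that
\[
\mu(B-A)\geq\mu\left(B+\frac{1}{r-1}A\right)
\]
whenever $B$ is real and diagonal and $A$ is a Hermitian $r\times r$ block
matrix whose diagonal blocks vanish. We obtain this inequality by writing down
the Rayleigh inequality once for each pair of classes of the partition and
adding. The argument allows $B$ to be block diagonal, and the cases of equality
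can be read off from it.
\end{abstract}

For a Hermitian matrix $M$, we denote its largest and smallest eigenvalues by
$\mu(M)$ and $\mu_{\min}(M)$. The one fact needed for our main proof is the
Rayleigh principle: $\ip{M\y}{\y}\leq\mu(M)\|\y\|^{2}$ for all vectors $\y$,
with equality exactly when $M\y=\mu(M)\y$.

Suppose that $G$ is a graph with at least one edge, with chromatic number
$\chi(G)$, adjacency matrix $A$, diagonal degree matrix $D$, and Laplacian
$L=D-A$. In 2007, Nikiforov \cite{Nik07} showed that the bound
\begin{equation}
\chi(G)\geq1+\frac{\mu(A)}{\mu(L)-\mu(A)} \label{nik}
\end{equation}
and the classical bound of Hoffman \cite{Hof70}
\begin{equation}
\chi(G)\geq1+\frac{\mu(A)}{-\mu_{\min}(A)} \label{hof}
\end{equation}
have a common source, Theorem \ref{th1} below. He stated it for real diagonal
$B$; the block diagonal version is due to Kolotilina \cite{Kol10}. The shortest
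earlier proof that we know is that of Elphick and Wocjan \cite{ElWo15}, who
average $B-A$ over conjugations by matrices of roots of unity. Our purpose is
to show that a count of pairs is enough.

\begin{theorem}
\label{th1}
Let $r\geq2$, and let $A$ and $B$ be Hermitian matrices, both divided into
blocks by a partition $N_{1},\ldots,N_{r}$ of their common index set. If $A$ is
zero on the diagonal blocks and $B$ is zero outside them (for instance, if $B$
is real and diagonal), then
\begin{equation}
\mu(B-A)\geq\mu\left(B+\frac{1}{r-1}A\right). \label{main}
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $\mu=\mu(B-A)$. Split an arbitrary unit vector as
$\x=\x_{1}+\cdots+\x_{r}$, with $\x_{i}$ supported on $N_{i}$. By hypothesis,
$\ip{A\x_{i}}{\x_{i}}=0$ and $\ip{B\x_{i}}{\x_{j}}=0$ for $i\neq j$, so the
Rayleigh inequality for $B-A$ at the vector $\x_{i}-\x_{j}$ reads
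\begin{equation}
\ip{B\x_{i}}{\x_{i}}+\ip{B\x_{j}}{\x_{j}}+\ip{A\x_{i}}{\x_{j}}+\ip{A\x_{j}}{\x_{i}}
\leq\mu\left(\|\x_{i}\|^{2}+\|\x_{j}\|^{2}\right). \label{pair}
\end{equation}
Add over all pairs $i<j$. Each index lies in $r-1$ pairs, so
\begin{equation}
(r-1)\ip{B\x}{\x}+\ip{A\x}{\x}\leq(r-1)\mu. \label{sum}
\end{equation}
Dividing by $r-1$ and maximizing over $\x$ gives (\ref{main}).
\end{proof}

Nikiforov asked when (\ref{main}) is tight. Kolotilina \cite{Kol10} analyzed
this question, and Higgins, Spaas and Torelli \cite[Theorem 3.1]{HST26} adapted
her result to bounded operators, with a criterion essentially the same as the
following one. Here it needs no further computation.

\begin{lemma}
\label{le1}
In the notation above, a unit vector $\x$ attains equality in (\ref{sum}) if
and only if
\begin{equation}
(B-A)(\x_{i}-\x_{j})=\mu\,(\x_{i}-\x_{j})\quad\text{for all }i<j. \label{eq}
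\end{equation}
Hence (\ref{main}) is an equality precisely when some unit vector satisfies
(\ref{eq}).
\end{lemma}

\begin{proof}
Inequality (\ref{sum}) is tight if and only if each of its summands
(\ref{pair}) is tight, and by the Rayleigh principle this is condition
(\ref{eq}). The second assertion follows because the maximum of the left side
of (\ref{sum}) over unit vectors is attained and equals
$(r-1)\mu\left(B+\frac{1}{r-1}A\right)$.
\end{proof}

For completeness we derive the two graph bounds, along with Nikiforov's
description of equality in (\ref{nik}): \emph{a connected graph $G$, properly
colored with $\chi(G)$ colors, attains equality in (\ref{nik}) exactly when
the subgraph induced by each pair of color classes is regular of degree
$\tau=-\mu_{\min}(A)$.}\bigskip

\begin{proof}[Proof of (\ref{nik}) and (\ref{hof})]
Let $r=\chi(G)$ and let $N_{1},\ldots,N_{r}$ be the color classes. Since $G$
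has an edge, $r\geq2$ and $\mu(A)>0$. With $B=0$, Theorem \ref{th1} says that
$\tau\geq\mu(A)/(r-1)$, which is (\ref{hof}).

Next take $B=D$, and let $\x$ be a real unit vector with $A\x=\mu(A)\x$. Recall
that $\ip{L\x}{\x}=\sum_{uv\in E(G)}(\x(u)-\x(v))^{2}\geq0$. As $D=L+A$,
inequality (\ref{sum}) gives
\begin{equation}
\mu(L)\geq\ip{L\x}{\x}+\frac{r}{r-1}\mu(A)\geq\frac{r}{r-1}\mu(A). \label{chain}
\end{equation}
Thus $\mu(L)-\mu(A)\geq\mu(A)/(r-1)>0$, which is (\ref{nik}).

Suppose that $G$ is connected and (\ref{nik}) is tight, so that both steps in
(\ref{chain}) are equalities. The second forces $\x$ to be constant. Hence $G$
is regular, $L=\mu(A)I-A$, and $\mu(L)=\mu(A)+\tau$. The first, by Lemma
\ref{le1}, now gives $A(\x_{i}-\x_{j})=-\tau(\x_{i}-\x_{j})$ for all $i\neq j$.
Evaluating this at a vertex of $N_{i}$ shows that the vertex has exactly $\tau$
neighbors in $N_{j}$.

Conversely, if each pair of classes induces a $\tau$-regular graph, then $G$ is
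$(r-1)\tau$-regular. So $\mu(A)=(r-1)\tau$ and $\mu(L)=r\tau$, and the right
side of (\ref{nik}) equals $r$.
\end{proof}

\textbf{Concluding remarks}\medskip

The earlier proofs of (\ref{main}) known to us each rest on an auxiliary
construction. In our notation, Nikiforov \cite{Nik07} uses the vectors
$\x-r\x_{i}$ and evaluates separately the sum of their squared norms and the
sum of their quadratic forms. In \cite{HST26} the same is done for
$\x+\alpha\x_{i}$, and one then chooses $\alpha=-r$. Elphick and Wocjan
\cite{ElWo15} take from \cite{WoEl13} diagonal unitary matrices $U_{s}$, built
from $r$th roots of unity, for which
\[
\sum_{s=1}^{r-1}U_{s}^{\ast}(B-A)U_{s}=(r-1)B+A.
\]
They then use the unitary invariance and the subadditivity of $\mu$. (Their
method also bounds sums of the largest eigenvalues.) For graphs, there is also
a proof by Schur products with correlation matrices \cite{WEA18}. In the proof
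above there is no auxiliary matrix, no coefficient to choose, and no
cancellation: each term of (\ref{sum}) already appears in (\ref{pair}), and
$r-1$ is the number of pairs containing a given class.

The ingredients have precedents. The vectors $\x_{i}-\x_{j}$ occur in the
equality criterion of \cite{HST26}, although the inequality is not proved with
them there. For real $A$ and $B=0$, our sum can be extracted from Nikiforov's
proof of a hypergraph Hoffman bound \cite{Nik19}, which averages over all
permutations of the classes: specialize it to graphs and take
$(1,-1,0,\ldots,0)/\sqrt{2}$ as the least eigenvector of $K_{r}$. Also, for the
positive semidefinite matrix $M=\mu I-B+A$, inequality (\ref{sum}) says that
$M$ is at most $r$ times its block diagonal part. This is the pinching
inequality of quantum information theory \cite{Hay02}, and summing over pairs
is Lagrange's way of proving the Cauchy--Schwarz inequality. Our contribution
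is only the direct proof of Theorem \ref{th1} in this form. We know
\cite{Kol10} through its abstract and the accounts in \cite{ElWo15,HST26}.

Finally, since (\ref{pair}) involves only two classes, $\mu$ may be replaced in
it by the largest eigenvalue $\nu_{ij}$ of the principal submatrix of $B-A$ on
$N_{i}\cup N_{j}$. The right sides then add up to
$\sum_{i}\|\x_{i}\|^{2}\sum_{j\neq i}\nu_{ij}$, and so
\[
\mu\left(B+\frac{1}{r-1}A\right)\leq\max_{i}\frac{1}{r-1}\sum_{j\neq i}\nu_{ij}.
\]
This refines (\ref{main}), because $\nu_{ij}\leq\mu(B-A)$. For $B=0$ it is the
familiar bound on $\mu(A)$ by the largest row sum of the norms of its blocks.

\end{document}
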